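\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\bG{\mathbf G}\def\bT{\mathbf T}\def\bL{\mathbf L}\def\bM{\mathbf M}
\def\bH{\mathbf H}\def\bN{\mathbf N}\def\bS{\mathbf S}\def\bD{\mathbf D}
\def\cG{\mathcal G}\def\cT{\mathcal T}\def\cA{\mathcal A}\def\cE{\mathcal E}
\def\fg{\mathfrak g}\def\fc{\mathfrak c}\def\fa{\mathfrak a}
\def\fm{\mathfrak m}\def\fq{\mathfrak q}\def\fo{\mathfrak o}
\def\SL{\operatorname{SL}}\def\GL{\operatorname{GL}}\def\Sp{\operatorname{Sp}}
\def\Lie{\operatorname{Lie}}\def\Ad{\operatorname{Ad}}
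\def\Id{\operatorname{Id}}\def\st{\operatorname{st}}
\def\CG{\overline{Cart(G)}^{Ch}}
\def\Cg{\overline{Cart(\fg)}^{Ch}}

\begin{document}
\title{Chabauty Limits of Cartan Subgroups of Reductive Groups over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field of any characteristic, and let $C$ be a maximal torus of $G$. We show that every Chabauty limit of conjugates of $C$ is the product of a unipotent group with the centre of a reductive subgroup of maximal rank. It is also the image of the rational points of an algebraic group. In characteristic zero, and in good characteristic when $G$ has smooth centre, we determine all limits with a given Lie algebra. For split $C$ this is exactly the range in which every limit is algebraic, and in this range the compactifications formed from subgroups and from subalgebras are equivariantly homeomorphic if and only if $G$ is of type $A$. In contrast, the diagonal subgroup of $\SL(4,\mathbb F_2(\!(t)\!))$ has a limit that is a proper open subgroup of a two-dimensional vector group.
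\end{abstract}

\maketitle

\section{Introduction}

The closed subgroups of a locally compact group form a compact space in the Chabauty topology. The closure of a conjugacy class of subgroups is therefore a compactification of that class, and its points are the \textbf{Chabauty limits} of the class. One would like to know what these limits are, and how much of the original algebraic structure they keep.

Let $k$ be a non-Archimedean local field, $\bG$ a connected reductive $k$-group, and $\bT$ a maximal $k$-torus of $\bG$, of dimension $r$. Write $G=\bG(k)$ and $C=\bT(k)$, and let $\fg$ and $\fc$ be the Lie algebras. We call $C$ a \textbf{Cartan subgroup}. Let $\CG$ be the Chabauty closure of the set of $G$-conjugates of $C$; its elements are the \textbf{Cartan limits}. Let $\Cg$ be the closure of the set of $G$-conjugates of $\fc$ in the Grassmannian of $r$-planes of $\fg$.

Over the complex numbers, limits of Cartan subalgebras were studied by Iliev and Manivel \cite{IM} and by Le Barbier Gr\"unewald \cite{LB}. Over $\RR$, Haettel \cite{Htt} and Leitner \cite{Lei1,Lei2} studied limits of the identity component of a maximal split torus. In that setting the exponential identifies limits of subgroups with limits of subalgebras, whatever the root system \cite[Section 2]{Htt}. Cooper, Danciger and Wienhard \cite{CDW} showed that real algebraic subgroups keep their dimension under conjugacy limits.

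Ciobotaru, Leitner and Valette \cite{CLV} treat the diagonal subgroup of $\SL(n,\QQ_p)$. Their Theorem 1.1 attaches a flat of the Bruhat--Tits building to a limit containing hyperbolic elements. It also shows that any other limit is conjugate into $U\cdot\mu_n$, where $U$ is the upper unitriangular group and $\mu_n$ is the centre. Their Theorem 1.2 says that $A\mapsto Gr(A)=\langle A,\Id\rangle\cap\SL(n,\QQ_p)$ is a homeomorphism $\Cg\to\CG$. The proofs use the associative algebra $\langle A,\Id\rangle$, which is particular to this group.

We extend the first theorem to all $k$, $\bG$ and $\bT$. For an abelian subgroup $H\le G$, let $H_s$ and $H_u$ be its subgroups of semisimple and of unipotent elements.

\begin{theorem}[See Proposition \ref{descent}, Corollary \ref{flats}, Theorem \ref{image}]\label{main1}
Let $H\in\CG$.
\begin{enumerate}
\item The group $\bL=Z_{\bG}(H_s)^0$ is reductive and contains a $G$-conjugate of $\bT$, and $H=Z(\bL)(k)\times H_u$.
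\item Suppose $\bG$ is semisimple, and let $d$ be the $k$-rank of $Z(\bL)$. Then $H$ contains hyperbolic elements if and only if $d>0$. In that case $H$ preserves a family of parallel $d$-dimensional flats in the building.
\item There are a smooth commutative affine $k$-group $\bN$ and a $k$-homomorphism $\varphi:\bN\to\bG$ such that $H=\varphi(\bN(k))$.
\end{enumerate}
\end{theorem}

Let $\Phi\subset X^*(\bT)$ be the absolute root system. We say $\bG$ is of \textbf{type $A$} if all irreducible components of $\Phi$ are. To compare groups with Lie algebras we use the condition
\begin{equation}\tag{$*$}
\operatorname{char}k=0,\quad\text{or}\quad \operatorname{char}k=p\text{ and }X^*(\bT)/\ZZ\Psi\text{ has no $p$-torsion for any }\Psi\subset\Phi .
\end{equation}
In characteristic $p$ this says that $p$ is good for $\Phi$ and the centre of $\bG$ is smooth. It is one half of Herpel's definition of a pretty good prime \cite{Her}. It always holds for $\GL(n)$, and it holds for $\SL(n)$ exactly when $\operatorname{char}k\nmid n$.

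For $A\in\Cg$ let $A_s$ be the set of semisimple elements of $A$. A connected reductive $k$-subgroup $\bL\le\bG$ is \textbf{admissible for $A$} if $\Lie Z(\bL)=A_s$ and $A$ is a limit of Lie algebras of $G$-conjugates of $\bT$ contained in $\bL$.

\begin{theorem}[See Proposition \ref{smooth}, Theorem \ref{fibres}, Corollary \ref{typeA}]\label{main2}
Assume $(*)$.
\begin{enumerate}
\item Every Cartan limit $H$ is the group of $k$-points of a smooth $k$-subgroup of dimension $r$. The map $\Lie:\CG\to\Cg$ is continuous and surjective. The group $H_u$ depends only on $A=\Lie(H)$; we denote it by $N(A)$.
\item The Cartan limits with Lie algebra $A$ are exactly the groups $Z(\bL)(k)\times N(A)$ with $\bL$ admissible for $A$.
\item If $\bG$ is of type $A$, then $\Lie$ is a homeomorphism.
\end{enumerate}
\end{theorem}

In characteristic zero, $N(A)$ is the exponential of the nilpotent part of $A$. Part (3) includes unitary groups, groups over division algebras and non-split tori. For split tori we find the exact range of validity of the theorems of \cite{CLV}.

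\begin{theorem}[See Section \ref{examples}]\label{main3}
Suppose $\bT$ is split, and let $U$ be the group of $k$-points of the unipotent radical of a Borel $k$-subgroup.
\begin{enumerate}
\item Up to conjugacy, the groups $H_s$ with $H\in\CG$ are exactly the groups $\bigcap_{\alpha\in\Psi}\ker(\alpha|_C)$ with $\Psi\subset\Phi$.
\item Every Cartan limit is the group of $k$-points of an algebraic subgroup of $\bG$ if and only if $(*)$ holds.
\item Let $\bG$ be semisimple and $\operatorname{char}k\ne2$. Every Cartan limit without hyperbolic elements is conjugate into $U\cdot Z(\bG)(k)$ if and only if $\bG$ is of type $A$.
\item Assume $(*)$. There is a $G$-equivariant homeomorphism $\CG\to\Cg$ if and only if $\bG$ is of type $A$.
\end{enumerate}
\end{theorem}

When $(*)$ fails, one might hope that limits keep their dimension, or that they become algebraic over a subfield of $k$. Both hopes are false, so the homomorphism in Theorem \ref{main1}(3) is needed.

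\begin{proposition}[See Section \ref{sl4}]\label{main4}
Let $\operatorname{char}k=2$. The diagonal subgroup of $\SL(4,k)$ has a Chabauty limit that is a proper open subgroup of a two-dimensional vector group.
\end{proposition}

The hardest statement is Theorem \ref{main1}(3) in positive characteristic. Its proof, in Section \ref{charp}, constructs smooth group schemes over a valuation ring in an ultrapower of $k$. We do not enumerate the points of $\Cg$, and when $(*)$ fails we do not determine which pairs $(\bN,\varphi)$ occur.

\section{Chabauty topology and ultrapowers}\label{prelim}

Closed subgroups $H_m\le G$ converge to $H$ exactly when every element of $H$ is a limit of elements $h_m\in H_m$, and every accumulation point of a sequence $h_m\in H_m$ lies in $H$ (see \cite[Section 2]{CLV}). In particular Cartan limits are abelian. We fix an embedding $\bG\le\SL(n)$.

It is convenient to treat a conjugating sequence as a single element, as Leitner does with the hyperreals in \cite{Lei1}. Fix a non-principal ultrafilter on $\NN$; ``almost all $m$'' refers to it. Let $K$ be the ultrapower of $k$. Let $O\subset K$ consist of the classes of bounded sequences, let $\st:O\to k$ be the limit along the ultrafilter, and put $\fm=\ker(\st)$. We use the following standard facts.
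\begin{enumerate}
\item[(U1)] $O$ is a valuation ring containing $k$, with residue field $k$. It is henselian, by the implicit function theorem over $k$. So smooth $k$-points of an $O$-scheme lift to $O$-points. For a finite extension $k'/k$, the corresponding objects are $K'=K\otimes_kk'$, $O'=O\otimes_kk'$ and $\fm'=\fm O'$.
\item[(U2)] For subsets $F_m\subset k^N$, the limits along the ultrafilter of bounded sequences $x_m\in F_m$ form a closed set. If the $F_m$ are closed and converge to $F$, this set is $F$.
\item[(U3)] A countable subset of $\fm$ is bounded in absolute value by one element of $\fm$.
\item[(U4)] Finitely generated $O$-submodules of $K^N$ are free, and the elementary divisor theorem holds for them. Their intersections with each other and with $K$-subspaces are finitely generated. Those of rank $N$ are called \textbf{lattices}.
\end{enumerate}
Thus, if $g_mCg_m^{-1}\to H$ and $g\in\bG(K)$ is the class of $(g_m)$, then
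\begin{equation}\label{st}
H=\st\big(g\bT(K)g^{-1}\cap\bG(O)\big).
\end{equation}
We also use that, on a smooth irreducible variety over $k$ or $K$, a non-empty set of rational points that is open in the valuation topology is Zariski dense.

\section{Decomposition of Cartan limits}

In this section and the next, $k'$ is a finite Galois extension of $k$ splitting $\bT$.

\begin{definition}
Let $\bL\le\bG$ be a connected reductive $k$-subgroup. An \textbf{$\bL$-limit} is a Chabauty limit of groups $\bT_m(k)$, where the $\bT_m$ are $G$-conjugates of $\bT$ contained in $\bL$.
\end{definition}

The $\bL$-limits form a closed set, stable under conjugation by $\bL(k)$. Each of them contains $Z(\bL)(k)$, since every $\bT_m$ contains $Z(\bL)$. Each $\bT_m$ lies in a Borel $k'$-subgroup of $\bL$, and these subgroups form a compact space. So every $\bL$-limit also lies in a Borel $k'$-subgroup of $\bL$.

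\subsection{The semisimple part}

The next proof is a form of Harish-Chandra's descent to the centraliser of a semisimple element. For complex Lie algebras, compare the rigidity theorem of \cite{LB}.

\begin{proposition}\label{descent}
Let $H$ be an $\bL$-limit and put $\bL'=Z_{\bL}(H_s)^0$. Then $\bL'$ is a reductive $k$-group, $H$ is an $\bL'$-limit, $H_s=Z(\bL')(k)$, and $H=H_s\times H_u$.
\end{proposition}

\begin{proof}
Choose $\bL_1\le\bL$ of minimal dimension such that $H$ is an $\bL_1$-limit, say $H=\lim\bT_m(k)$ with $\bT_m\le\bL_1$. Let $h\in H$, and write $h=\lim h_m$ with $h_m\in\bT_m(k)$. The eigenvalues of $h_m$ lie in $k'$, hence so do those of $h$. The Jordan decomposition $h=su$ is therefore defined over $k'$. By uniqueness it is Galois invariant, so it is defined over $k$.

Put $\bM=Z_{\bL_1}(s)^0$. This is a reductive $k$-group containing $h$, and $\Lie\bM$ is the fixed space of $\Ad s$ in $\Lie\bL_1$ \cite[9.1, 11.12, 13.19]{Bor}. So $\Ad h-1$ is invertible on $\Lie\bL_1/\Lie\bM$, and
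$$\bL_1(k)\times\bM(k)\to\bL_1(k),\qquad (c,y)\mapsto c^{-1}yc$$
is a submersion at $(1,h)$. Hence there are $c_m\to1$ in $\bL_1(k)$ with $y_m=c_mh_mc_m^{-1}\in\bM(k)$ for large $m$.

The elements $y_m$ are semisimple and tend to $h$. For large $m$, the map $\Ad y_m-1$ is invertible on $\Lie\bL_1/\Lie\bM$. Then $Z_{\bM}(y_m)$ and $Z_{\bL_1}(y_m)$ have the same dimension, and so
$$c_m\bT_mc_m^{-1}\le Z_{\bL_1}(y_m)^0\le\bM .$$
The groups $c_m\bT_m(k)c_m^{-1}$ still converge to $H$. By minimality $\bM=\bL_1$. Thus $s\in Z(\bL_1)(k)\subset H$, and $u\in H$. This proves $H=H_s\times H_u$ and $H_s=Z(\bL_1)(k)$.

The group $\bL'$ is generated by any one of the $\bT_m$ together with the root groups of $\bL$ for the roots trivial on $H_s$. It is therefore reductive and defined over $k$. It contains $\bL_1$, so $H$ is an $\bL'$-limit and $Z(\bL')(k)\subset H_s$. Conversely, $H_s$ lies in $\bL'$ and centralises it.
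\end{proof}

\subsection{Elliptic and hyperbolic Cartan limits}

Suppose $\bG$ is semisimple, with Bruhat--Tits building $X$ (see \cite{Tits}). An element of $G$ is \textbf{elliptic} if it fixes a point of $X$, or equivalently generates a bounded subgroup. Otherwise it is \textbf{hyperbolic}.

\begin{corollary}\label{flats}
Let $H\in\CG$ and $\bL=Z_{\bG}(H_s)^0$. Let $\bS_0$ be the maximal split torus of $Z(\bL)$, of dimension $d$. Then $H$ preserves a convex subset $\RR^d\times X'$ of $X$ together with its splitting. It acts on $\RR^d$ through a lattice of translations, and each of its elements fixes a point of $X'$. In particular $H$ contains hyperbolic elements if and only if $d>0$.
\end{corollary}

\begin{proof}
The Levi subgroup $\bM=Z_{\bG}(\bS_0)$ contains $\bL$, hence $H$. As $\bL$ has maximal rank, $Z(\bM)\le Z(\bL)$, so $\bS_0$ is the maximal split central torus of $\bM$. The union of the apartments of the maximal split tori of $\bM$ is the extended building $\RR^d\times X'$ of $\bM$. The group $\bM(k)$ acts on $\RR^d$ through a lattice of translations, while $\bS_0(k)\le H$ acts cocompactly on $\RR^d$ and trivially on $X'$. Since $H_s/\bS_0(k)$ is compact and unipotent elements generate bounded groups, each element of $H=H_s\times H_u$ has bounded orbits in $X'$. It therefore has a fixed point there.
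\end{proof}

\begin{remark}
The flat in \cite[Theorem 1.1]{CLV} has to be understood up to parallelism. Indeed, the hyperbolic limit in $\SL(3,\QQ_p)$ with diagonal $(a,a,a^{-2})$ contains a root group isomorphic to $\QQ_p$. On an invariant flat this root group would act through a discrete divisible abelian group of Euclidean isometries, hence trivially. But point stabilisers are compact.
\end{remark}

\section{Limits of Cartan subalgebras and classification}\label{classification}

Throughout this section we assume $(*)$. The condition passes to every connected reductive subgroup of maximal rank, and implies that its centre is smooth. For $H\le G$, we write $\Lie(H)$ for the Lie algebra of the Zariski closure of $H$.

\subsection{The map $\Lie:\CG\to\Cg$}

\begin{proposition}\label{smooth}
Suppose $g_mCg_m^{-1}\to H$ and $\Ad(g_m)\fc\to A$. Then $H=\bH(k)$ for a smooth commutative $k$-subgroup $\bH$ with Lie algebra $A$, and $H_u$ is determined by $A$. Consequently $\Lie:\CG\to\Cg$ is well defined, continuous and surjective.
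\end{proposition}

\begin{proof}
Let $\cT$ be the schematic closure of $g\bT_Kg^{-1}$ in $\bG_O$. It is a flat commutative $O$-group scheme of finite type, hence of finite presentation \cite[I.3.4.7]{RG}. So its special fibre $\bH$ has dimension $r$. The module $\fa=\Ad(g)\fc_K\cap\fg_O$ is a direct summand of $\fg_O$ with reduction $A$, and $A\subset\Lie\bH$. We claim:
\begin{enumerate}
\item[(a)] $\Lie\bH\subset A$;
\item[(b)] the set of unipotent elements of $\bH(\bar k)$ is determined by $A$.
\end{enumerate}

To prove the claims we allow $g$ to be any $K$-point of the adjoint group. The constructions commute with finite extensions of $k$, so we may assume $\bT$ is split. They also commute with products. Under a central quotient map with smooth kernel, $\cT$, $\bH$ and $A$ are the full preimages of the corresponding objects in the quotient, and unipotent $\bar k$-points correspond bijectively. By $(*)$ we may therefore pass to the adjoint group, then to a simple factor, and then to a smooth central extension of that factor. Two cases remain.

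\textbf{Case 1: $\bG=\GL(n)$.} Here $\fa$ is an associative algebra and $\cT$ is its group of units. So $\bH$ is the group of units of $A$, and both claims follow.

\textbf{Case 2: $\bG$ is special orthogonal, symplectic or adjoint exceptional, and not of type $A$.} The characteristic is zero or good, and in particular is not $2$. There is a representation $\rho$ whose trace form is non-degenerate on $\fg$ \cite[I.5.3]{SS}. Following Bardsley and Richardson \cite[9.3]{BR}, let $\lambda(x)\in\fg$ be the orthogonal projection of $\rho(x)-\Id$ onto $\fg$. The morphism $\lambda:\bG\to\fg$ is equivariant, $\lambda(1)=0$, and $d\lambda_1$ is the identity. Equivariance gives $\lambda(\bT)\subset\fg^{\bT}=\fc$. Hence $\lambda$ maps the scheme $\cT$ into $\fa$, and $\bH$ into $A$. Differentiating proves (a).

For (b), we show that every unipotent $u$ with $\lambda(u)\in A\otimes\bar k$ lies in $\bH$. After extending $k$ we may assume $u\in G$. The locus where $\lambda$ is \'etale is open, invariant under conjugation and contains $1$. The closure of the class of $u$ contains $1$, so $\lambda$ is \'etale at $u$.

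As $\operatorname{char}k\neq2$, no root vanishes on $\fc$, and the Weyl group acts faithfully on $\fc$ by Minkowski's lemma. So a generic element of $\fc$ has centraliser $\bT$. Cosets of $\fm\fa$ are Zariski dense in $\fa_K$, so we can lift $\lambda(u)$ to $a\in\fa$ with centraliser $g\bT_Kg^{-1}$. By (U1), $u$ lifts to $\tilde u\in\bG(O)$ with $\lambda(\tilde u)=a$. By equivariance $\tilde u$ centralises $a$. Thus $\tilde u\in\cT(O)$ and $u\in\bH(k)$. This proves (b).

By (a), $\bH$ is smooth with Lie algebra $A$. So $\cT$ is smooth along its special fibre, and \eqref{st} and (U1) give $H=\bH(k)$. As $\bH^0(k)$ is Zariski dense in $\bH^0$, we get $\Lie(H)=A$. It follows that the closure of $\{(xCx^{-1},\Ad(x)\fc):x\in G\}$ in $\CG\times\Cg$ is the graph of $\Lie$. Compactness now gives continuity and surjectivity.
\end{proof}

We write $N(A)=H_u$. If $\bS$ is the maximal torus of $\bH$, then $A_s=\Lie\bS$, and $\bS(k)$ has finite index in $H_s$. Since $k$-points are Zariski dense in tori, Proposition \ref{descent} gives
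\begin{equation}\label{torus}
\bS=Z(\bL)^0\quad\text{and}\quad A_s=\Lie Z(\bL),\qquad\text{where }\bL=Z_{\bG}(H_s)^0 .
\end{equation}

\subsection{The fibres of $\Lie$}

\begin{theorem}\label{fibres}
The fibre of $\Lie$ over $A\in\Cg$ consists of the groups $Z(\bL)(k)\times N(A)$ with $\bL$ admissible for $A$.
\end{theorem}

\begin{proof}
Every group in the fibre has this form, by Proposition \ref{descent} and \eqref{torus}.

Conversely, let $\bL$ be admissible and put $H_0=Z(\bL)(k)\times N(A)$. By compactness there is an $\bL$-limit $H$ with $\Lie(H)=A$. It contains $H_0$. The tori $Z(\bL)^0\le\bS$ have the same Lie algebra $A_s$, so they are equal and $[H:H_0]$ is finite. Choose $H$ with this index minimal, and suppose $H\ne H_0$. We will conjugate one coset of $H_0$ to infinity.

Put $\bL'=Z_{\bL}(H_s)^0$. Then $\bL'\ne\bL$, and $H$ is an $\bL'$-limit, so $H_u$ lies in a Borel $k'$-subgroup of $\bL'$. By Borel--Tits \cite[Sections 2--3]{BT}, a unipotent $k$-subgroup of a reductive group that lies in a Borel subgroup defined over the separable closure lies in the unipotent radical of a parabolic $k$-subgroup. Hence there is a $k$-cocharacter $\mu$ of $\bL'$ such that $H_u$ lies in the subgroup of $\bL'$ generated by the root groups of positive $\mu$-weight. Here roots are taken with respect to a maximal $k$-torus of $\bL'$ containing the image of $\mu$. Let $\Psi'\subsetneq\Psi$ be the root systems of $\bL'$ and $\bL$. Thus $\Psi'$ consists of the roots in $\Psi$ that are trivial on $H_s$. Set
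$$d=\max\{\langle\alpha,\mu\rangle:\alpha\in\Psi\setminus\Psi'\}.$$

We claim $d>0$. Otherwise $\mu$ is orthogonal to the symmetric set $\Psi\setminus\Psi'$. Let $\Psi_1$ be a component of $\Psi$ not contained in $\Psi'$. The span of $\Psi_1\setminus\Psi'$ is stable under all reflections of $\Psi_1$, so it contains $\Psi_1$. Hence $\mu$ is orthogonal to $\Psi_1$, and $H_0$ has trivial image in the corresponding simple factor $\bL_1$ of the adjoint group $\prod\bL_i$ of $\bL_{k'}$. So $A$ maps to zero in $\Lie\bL_1$. On the other hand, over $k'$ each Cartan subalgebra approximating $A$ is the preimage of a direct sum of Cartan subalgebras under the surjection $\Lie\bL_{k'}\to\bigoplus\Lie\bL_i$. Thus $A\otimes k'$ is the preimage of a direct sum of non-zero subspaces. This contradiction proves the claim.

Let $\mathbf W$ be generated by the root groups of those $\alpha\in\Psi\setminus\Psi'$ that have weight $d$. This is a smooth connected $k$-group, normalised by $\mu$ and by $H_s$. For such an $\alpha$ and for $\beta\in\Psi'$ of positive weight, $\alpha+\beta$ is not a root of $\bL$, by maximality of $d$. So the two root groups commute, and $\mathbf W$ centralises $H_0$. It does not centralise $H_s$. Choose $s\in H_s$ and $w\in\mathbf W(k)$ with $y=wsw^{-1}s^{-1}\ne1$.

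Take $c_m\in k$ with $|c_m|\to\infty$, and put $w_m=\mu(c_m)w\mu(c_m)^{-1}$. The non-zero operator $\Ad y-1$ strictly raises $\mu$-weights. Therefore
$$\Ad(w_msw_m^{-1})=\Ad\big(\mu(c_m)y\mu(c_m)^{-1}\big)\Ad s$$
tends to infinity. For $x\in w_msw_m^{-1}H_0$, the semisimple part of $\Ad x$ is $\Ad(w_msw_m^{-1})$. It is a fixed polynomial in $\Ad x$, because the characteristic polynomial is that of $\Ad s$. So the cosets $w_msw_m^{-1}H_0$ leave every compact set.

Let $H'$ be an accumulation point of $w_mHw_m^{-1}$. It is an $\bL$-limit containing $H_0$, and $[H':H_0]<[H:H_0]$. Moreover $\Lie(H')=\Lie(H_0)=A$. This contradicts the choice of $H$.
\end{proof}

\begin{corollary}\label{typeA}
If $\bG$ is of type $A$, then $\Lie$ is a homeomorphism, with inverse
$$A\mapsto Z\big(Z_{\bG}(A_s)^0\big)(k)\times N(A).$$
\end{corollary}

\begin{proof}
Let $H$, $A$, $\bL$ and $\bS$ be as in \eqref{torus}. After conjugating, $\bT\le\bL$. The root system $\Psi$ of $\bL$ satisfies $\Psi=\Phi\cap\ZZ\Psi$. In type $A$ such a subsystem is given by partitions of the coordinates, so $\Psi=\Phi\cap\QQ\Psi$. Thus every root $\alpha\notin\Psi$ is non-trivial on $\bS$.

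Such a root does not vanish on $\Lie\bS$. This is clear in characteristic zero. In characteristic $p$, vanishing would give $p$-torsion in $X^*(\bS)/\ZZ\alpha$. This group is a quotient of $X^*(\bT)/\ZZ(\Psi\cup\{\alpha\})$ by a finite subgroup, so $(*)$ would fail. Hence $\Lie\bL$ is the centraliser of $A_s$, and $\bL=Z_{\bG}(A_s)^0$. So $A$ determines $H$ by the stated formula, and $\Lie$ is a continuous bijection between compact Hausdorff spaces.
\end{proof}

For the diagonal subgroup of $\SL(n,\QQ_p)$ this inverse is the map $Gr$ of \cite{CLV}, since the two maps are continuous and agree on conjugates of $\fc$. The proof of Theorem \ref{main2} is complete.

\section{Cartan limits in positive characteristic}\label{charp}

In characteristic zero, Theorem \ref{main1}(3) is contained in Proposition \ref{smooth}. In this section $k$ has characteristic $p$, uniformiser $t$ and ring of integers $\fo$, and we do not assume $(*)$. For a power $q$ of $p$, we write $B^{[q]}$ for the subring of $q$-th powers in a commutative ring $B$. Thus $k=\bigoplus_{0\le j<p}t^jk^{[p]}$ and $O=\bigoplus_{0\le j<p}t^jO^{[p]}$.

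The scheme $\cT$ of Proposition \ref{smooth} need not be smooth now. Over a discrete valuation ring one would apply N\'eron's group smoothening \cite[7.1]{BLR}, but $O$ is not discretely valued. We first prove a substitute.

\subsection{Smooth models}

Let $\bD$ be a smooth connected commutative affine $K$-group.

\begin{definition}
A \textbf{model} of $\bD$ is a smooth affine $O$-group scheme $\cG$ with connected fibres and generic fibre $\bD$. A subgroup $\Gamma\le\bD(K)$ \textbf{has a model} if it contains $\cG(O)$ with finite index, for some model $\cG$.
\end{definition}

Let $\cG$ be a model and $\cA=O[\cG]$. A smooth algebra with geometrically integral fibres is a projective module \cite[I.3.3.1]{RG}, so $\cA$ is free over the local ring $O$. Hence a finite-dimensional subspace of $\cA_K=K[\bD]$ meets $\cA$ in a lattice. Also, every non-zero $f\in\cA_K$ equals $ca$ with $c\in K$ and $a\in\cA\setminus\fm\cA$. The $k$-points of the special fibre are Zariski dense and lift to $\cG(O)$, so $a$ takes a unit value. Therefore
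\begin{equation}\label{pointwise}
\cA=\{f\in K[\bD]:f(\cG(O))\subset O\}.
\end{equation}
The same statements hold for $\cG\times\cG$.

\begin{lemma}\label{identity}
If $\cG$ is a smooth affine $O$-group scheme with generic fibre $\bD$, then $\cG(O)$ has a model.
\end{lemma}

\begin{proof}
The identity components of the fibres form an open subgroup scheme $\cG^0$, compatible with base change \cite[VI$_B$, 3.10]{SGA3}. It is quasi-compact, as it descends to a noetherian base. An $O$-point lies in $\cG^0$ if its reduction does, so $\cG^0(O)$ has finite index in $\cG(O)$.

It remains to show that $\cG^0\to\cG$ is affine. By faithfully flat descent we may replace $O$ by a dominating valuation ring with algebraically closed fraction field. All local rings of the base are then strictly henselian. So $\cG$ is covered by translates $\sigma\cG^0$, where $\sigma$ is a section over a principal open subset of the base. Now $\cG^0\cap\sigma\cG^0$ is the part of $\sigma\cG^0$ above the quasi-compact open set $\sigma^{-1}(\cG^0)$. A quasi-compact open subset of the spectrum of a valuation ring is principal, and the lemma follows.
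\end{proof}

For $f\in K[\bD]$ put $\partial f(x,y)=f(xy)-f(x)-f(y)$.

\begin{proposition}\label{model}
Suppose $\Gamma$ has a model, and $f\in K[\bD]$ satisfies $\partial f(\Gamma\times\Gamma)\subset O$. Then $\Gamma_f=\{x\in\Gamma:f(x)\in O\}$ has a model.
\end{proposition}

\begin{proof}
We may assume $\Gamma=\cG(O)$. Put $\cA=O[\cG]$; by \eqref{pointwise}, $\partial f\in\cA\otimes\cA$. The set $\Gamma_f$ is an open subgroup of $\bD(K)$, so it is Zariski dense. Let $\omega$ be the cotangent module of $\cG$ at the identity $e$, and let $d_e:\cA_K\to\omega_K$ be the differential at $e$.

\textbf{Step 1: taking $p$-th roots.} As $\cA$ is smooth, its relative Frobenius is finite and faithfully flat. Its image is thus the direct sum $\cA'=\bigoplus_{j<p}t^j\cA^{[p]}$, and there is an $\cA'$-linear retraction $\pi:\cA\to\cA'$. In particular $\cA'_K\cap\cA=\cA'$. So if $b_j\in\cA_K$ and $\sum t^jb_j^p\in\cA$, then all $b_j\in\cA$. The same holds for $\cA\otimes\cA$ and for $O$.

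Extend $\pi$ to $\cA_K$ and write
$$\pi(v)=\sum_{j<p}t^j\kappa_j(v)^p .$$
The maps $\kappa_j$ are additive, and $\kappa_j(a^pv)=a\kappa_j(v)$ for $a,v\in\cA_K$. Such maps contract degrees, as in Anderson \cite{And}. Namely, fix algebra generators $x_1,\dots,x_l$ of $\cA$, and let $V_d$ be the $K$-span of the monomials of degree at most $d$. An element of $V_d$ is a sum of terms $(cx^a)^pt^ix^b$ with $c\in K$, $|a|\le d/p$, and $i,b_1,\dots,b_l<p$. So $\kappa_j(V_d)\subset V_{d/p+d_0}$ for a constant $d_0$. Fix $d$ so large that $V=V_d$ contains $f$ and is stable under all $\kappa_j$.

\textbf{Step 2.} \emph{Let $v\in\cA_K$ satisfy $\partial v\in\cA\otimes\cA$ and $d_ev\in\omega$. Then $v-\pi(v)\in\cA$ and $\partial\kappa_j(v)\in\cA\otimes\cA$. If moreover $x\in\cG(O)$ and $v(x)\in O$, then $\kappa_j(v)(x)\in O$.}

Differentiating $\partial v(x,y)$ at $y=e$ shows that $\xi v\in\cA$ for every invariant vector field $\xi$ of $\cG$. So $dv\in\Omega^1_{\cA/O}$. Choose $c\in O\setminus\{0\}$ with $cv\in\cA$. Then $cv$ has zero differential modulo $c$. In the smooth $O/cO$-algebra $\cA/c\cA$, the kernel of $d$ is the image of the relative Frobenius, by Cartier's theorem \cite[Theorem 7.2]{Katz}. Hence $cv\in\cA'+c\cA$, which gives $v-\pi(v)\in\cA$. It follows that $\sum t^j(\partial\kappa_j(v))^p\in\cA\otimes\cA$ and $\sum t^j\kappa_j(v)(x)^p\in O$. Now apply Step 1.

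\textbf{Step 3.} \emph{There is a finitely generated $O$-module $M\subset V$ containing $f$ such that}
\begin{enumerate}
\item[(i)] \emph{$\partial v\in\cA\otimes\cA$ and $v(\Gamma_f)\subset O$ for all $v\in M$;}
\item[(ii)] \emph{if $v\in M$ and $d_ev\in\omega$, then all $\kappa_j(v)$ lie in $M$.}
\end{enumerate}

Identify $V$ with $K^N$, and choose $O$-bases of $\omega$ and of $\partial V\cap(\cA\otimes\cA)$. Represent $f$ by vectors $f_m\in k^N$, and $\partial$ and $d_e$ by linear maps $\partial_m$ and $d_m$ on $k^N$. The map $\kappa_j$ is determined by its values on the multiples of the basis vectors by $1,t,\dots,t^{p-1}$. So it is represented by additive maps $\kappa_{j,m}:k^N\to k^N$ with $\kappa_{j,m}(c^pv)=c\kappa_{j,m}(v)$. We use maximum norms.

Let $M_m$ be the smallest $\fo$-submodule of $k^N$ that contains $f_m$ and has the property
\begin{equation}\label{closure}
v\in M_m,\ |d_mv|\le1\quad\Longrightarrow\quad\kappa_{j,m}(v)\in M_m\text{ for all }j.
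\end{equation}
Let $M$ consist of the classes of the sequences $(cv_m)$ with $c\in k$ and $v_m\in M_m$. This is an $O$-module containing $f$. Multiplying $v$ by a small $p$-th power from $k$ shows that (ii) holds.

To prove (i), fix $x\in\Gamma_f$. Represent evaluation at $x$ by linear forms $\ell_m$, and put $\nu_m(v)=\max(|\partial_mv|,|\ell_m(v)|)$. There is a real number $B$ such that, for almost all $m$,
$$\nu_m(v)\le1,\ |d_mv|\le1\quad\Longrightarrow\quad\nu_m(\kappa_{j,m}(v))\le B\text{ for all }j.$$
Indeed, otherwise a sequence of worse and worse counterexamples defines an element of $V$ contradicting Step 2. Choose $c\in k$ with $|c|\ge1$, $B|c|\le|c|^p$, and $\nu_m(f_m)\le|c|^p$ for almost all $m$. Applying the implication to $c^{-p}v$ shows that the $\fo$-module $\{\nu_m\le|c|^p\}$ has property \eqref{closure}. So it contains $M_m$ for almost all $m$, which proves (i).

An $\fo$-submodule of $k^N$ is either free of finite rank or contains a line. If almost all $M_m$ contained a line, then $M$ would contain a $K$-line. By (i) the functions in this line would vanish on the Zariski dense set $\Gamma_f$, which is impossible. So almost all $M_m$ are free of finite rank, and $M$ is finitely generated.

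\textbf{Step 4: equations for the new model.} By (U4), $M$ has a basis $v_1,\dots,v_s$ such that $M'=\{v\in M:d_ev\in\omega\}$ has a basis $a_1v_1,\dots,a_sv_s$, with $a_i\in O\setminus\{0\}$. By Step 2 and (ii),
$$a_iv_i=h_i+\sum_lb_{il}v_l^p,\qquad h_i\in\cA,\ b_{il}\in O .$$
Write $\mathbf v=(v_1,\dots,v_s)$. By (i), the formula
$$(x,z)(y,w)=(xy,\ z+w+\partial\mathbf v(x,y))$$
makes $\cE=\cG\times\mathbb A^s_O$ a smooth affine $O$-group scheme. The coordinates $(x,z')$, where $z'=z-\mathbf v(x)$, identify its generic fibre with $\bD\times\mathbb G_a^s$. Define $F:\cE\to\mathbb G_a^s$ by
$$F_i(x,z)=a_iz_i-h_i(x)-\sum_lb_{il}z_l^p=a_iz'_i-\sum_lb_{il}(z'_l)^p .$$
The first expression shows that $F$ is defined over $O$, and the second that it is a homomorphism.

At the identity, $dF_i=a_i\,dz_i-d_e(a_iv_i)$. These differentials are independent modulo $\fm$. For suppose $\sum c_i\,dF_i\equiv0$ modulo $\fm$, with $c_i\in O$. Then there is a non-zero $\delta\in\fm$ such that all $c_ia_i\in\delta O$ and $d_e(\sum c_ia_iv_i)\in\delta\omega$. This says $\delta^{-1}\sum c_ia_iv_i\in M'$, so all $c_i$ lie in $\delta O\subset\fm$.

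Therefore $F$ is smooth, and so is $\ker F$. The generic fibre of $\ker F$ is the product of $\bD$ with a finite \'etale group, so $\{z'=0\}$ is open and closed in it. A smooth algebra over a normal domain is normal. Hence the idempotent defining $\{z'=0\}$ lies in $O[\ker F]$. It cuts out a smooth affine subgroup scheme $\cG'$, the schematic closure of $\{z'=0\}\cong\bD$. Finally,
$$\cG'(O)=\{x\in\cG(O):\mathbf v(x)\in O^s\}=\Gamma_f,$$
by (i) and because $f\in M$. Lemma \ref{identity} completes the proof.
\end{proof}

\begin{corollary}\label{congruence}
Let $B$ be a finite free commutative $O$-algebra. Let $I,J\subset B$ be finitely generated ideals such that $J$ is a lattice and contains a power of $I$. Suppose $\Gamma$ has a model, and $\chi:\Gamma\to B^*$ is a homomorphism with values in $1+I$ whose coordinates are regular functions on $\bD$. Then $\{x\in\Gamma:\chi(x)\in1+J\}$ has a model.
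\end{corollary}

\begin{proof}
Put $J_i=J+I^i$ and $\Gamma_i=\chi^{-1}(1+J_i)$, so that $\Gamma_1=\Gamma$. Since $J_i^2\subset J_{i+1}$, the map $\chi-1$ is additive on $\Gamma_i$ modulo $J_{i+1}$. Apply Proposition \ref{model} successively to its coordinates in an $O$-basis of $J_{i+1}$. This shows that $\Gamma_{i+1}$ has a model if $\Gamma_i$ does. For large $i$ we have $J_i=J$.
\end{proof}

\subsection{Cartan limits as images of algebraic groups}

Let $H=\lim g_mCg_m^{-1}$, and let $g$ be as in \eqref{st}. We will replace the equations of $\bT$ by congruences that have the same effect in the limit and are covered by Corollary \ref{congruence}.

The torus $\bT$ lies in a maximal $k$-torus $\bD$ of $\GL(n)$, which is the group of units of an $n$-dimensional \'etale algebra $E$ of matrices. Now let $k'$ be a finite Galois extension splitting $E$. The $n$ homomorphisms $E\to k'$ give coordinates $x_1,\dots,x_n\in K'$ on $E_K=E\otimes K$; they are the eigenvalues of $x$. Put $E_O=E\otimes O$ and
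$$R=\{x\in E_K:gxg^{-1}\text{ has entries in }O\},\qquad\bar x=\st(gxg^{-1})\quad(x\in R).$$
Then $R$ is a subring of $E_O$ and a lattice. The map $x\mapsto\bar x$ is a ring homomorphism vanishing on $\fm R$. For $i\ne j$, let $\varepsilon_{ij}\neq0$ generate the ideal of $O'$ spanned by the differences $x_i-x_j$ with $x\in R$.

\begin{lemma}\label{interpolation}
If $z\in1+\fm E_O$ and $z_i-z_j\in\varepsilon_{ij}^{n^2}\fm'$ for all $i\ne j$, then $z\in1+\fm R$.
\end{lemma}

\begin{proof}
Put $R'=R\otimes_OO'\subset(O')^n$. For $i\ne j$ there is $x^{ij}\in\varepsilon_{ij}^{-1}R'$ with $i$-th coordinate $1$ and $j$-th coordinate $0$. Take a minimal spanning tree of the complete graph on $\{1,\dots,n\}$, with edges ordered by inclusion of the ideals $\varepsilon_{ij}O'$. Removing an edge $ab$ of the tree leaves a component $P$ not containing $1$, say with $b\in P$. By minimality, $\varepsilon_{ab}\in\varepsilon_{ij}O'$ for all $i\in P$ and $j\notin P$. The characteristic function of $P$ is
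$$e_P=1-\prod_{i\in P}\Big(1-\prod_{j\notin P}x^{ij}\Big),$$
so $\varepsilon_{ab}^{n^2}e_P\in R'$. Summing over the edges of the tree gives $z=z_1\cdot1+\sum(z_b-z_a)e_P\in1+\fm'R'$. Finally $\fm'R'\cap E_K=\fm R$.
\end{proof}

\begin{lemma}\label{projection}
There are an integer $N\ge1$ and a $k$-endomorphism $\psi$ of $\bD$ with the following properties.
\begin{enumerate}
\item $\psi$ is trivial on $\bT$ and induces the $N$-th power map on $\bD/\bT$.
\item Whenever $\varepsilon_{ij}\in\fm'$, there is $\delta$ in the radical of $\varepsilon_{ij}O'$ such that $\psi(x)_i/\psi(x)_j\in1+\delta O'$ for all $x\in R^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $\fq$ of $O'$, write $a\sim_\fq b$ if $a=b$ or $\varepsilon_{ab}\in\fq$. This is an equivalence relation. It is Galois invariant, because $\operatorname{Gal}(k'/k)$ preserves absolute values. Let $Y=X_*(\bD)\otimes\QQ=\QQ^n$, and let $Y_\fq\subset Y$ consist of the vectors that are constant on the classes of $\sim_\fq$. The $Y_\fq$ form a finite chain of Galois stable subspaces, ending with $Y$.

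Put $Y_{\bT}=X_*(\bT)\otimes\QQ$. By complete reducibility we may choose Galois stable complements to $Y_\fq\cap Y_{\bT}$ in $Y_\fq$ that increase along the chain. The projection of $Y$ onto the last complement, with kernel $Y_{\bT}$, is equivariant and preserves every $Y_\fq$. Multiplied by a suitable $N$, it defines an endomorphism $\psi$ satisfying (1).

For (2), let $\fq$ be the radical of $\varepsilon_{ij}O'$, which is prime. The character $x\mapsto\psi(x)_i/\psi(x)_j$ is orthogonal to $Y_\fq$. So it is a product of characters $x_a/x_b$ with $a\sim_\fq b$. Take for $\delta$ a generator of the ideal spanned by the corresponding $\varepsilon_{ab}$.
\end{proof}

\begin{theorem}\label{image}
There are a smooth commutative affine $k$-group $\bN$ and a $k$-homomorphism $\varphi:\bN\to\bG$ with $H=\varphi(\bN(k))$.
\end{theorem}

\begin{proof}
By \eqref{st}, every element of $H_u$ is $\bar x$ for some $x\in\bT(K)\cap R$. All eigenvalues of such an $x$ lie in $1+\fm'$. Lift a countable dense subset of $H_u$ in this way. By (U3), these lifts satisfy $|x_i-1|\le|\varepsilon|$ for all $i$, for a single non-zero $\varepsilon\in\fm$. By (U2), every element of $H_u$ then has a lift satisfying these inequalities. So, with $I=R\cap\varepsilon E_O$,
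\begin{equation}\label{Hu}
H_u=\{\bar x:x\in\bT(K)\cap(1+I)\}.
\end{equation}

Take $N$ and $\psi$ from Lemma \ref{projection}, and let $q$ be the largest power of $p$ dividing $N$. Note that
\begin{equation}\label{power}
(a^N-1)O'=(a-1)^qO'\qquad\text{for }a\in1+\fm'.
\end{equation}
Choose a non-zero $\eta\in\fm$ with $\eta E_O\subset\fm R$ and $\eta\in\varepsilon_{ij}^{n^2+1}O'$ for all $i\ne j$.

Let $k_0=k^{[q]}$, a local field, and let $O_0\subset K_0$ be the corresponding objects of Section \ref{prelim}. Since $E=\bigoplus_{j<q}t^jE^{[q]}$, there is an $E^{[q]}$-algebra homomorphism $\theta:E\to E[\xi]/(\xi^q)$ with $\theta(t)=t+\xi$. The $k_0$-linear map $y\mapsto\theta(y)-y$ has kernel $E^{[q]}$. Extend $\theta$ to $E_K=E\otimes_{k_0}K_0$, and put $B=E_O[\xi]/(\xi^q)$. Let $\Gamma$ be the group of those $x\in1+I$ for which $y=\psi(x)$ satisfies
\begin{enumerate}
\item[(a)] $y_i/y_j\in1+\varepsilon_{ij}^{q(n^2+1)}O'$ whenever $\varepsilon_{ij}\in\fm'$;
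\item[(b)] $\theta(y)/y\in1+\eta^qB$.
\end{enumerate}

\textbf{We have $H_u=\{\bar x:x\in\Gamma\}$.} One inclusion follows from \eqref{Hu}, because $\psi$ is trivial on $\bT$. Conversely, let $x\in\Gamma$, so that $y=\psi(x)\in1+\fm E_O$. By (b) and linear algebra over $k_0$, we have $y\in E_O^{[q]}+\eta^qE_O$. Hensel's lemma provides roots of order prime to $p$ in $1+\fm E_O$. Hence
$$y=z^Nw,\qquad z\in1+\fm E_O,\quad w\in1+\eta^qE_O .$$
By (a), \eqref{power} and the choice of $\eta$, we have $z_i-z_j\in\varepsilon_{ij}^{n^2+1}O'$ whenever $\varepsilon_{ij}\in\fm'$. For the other pairs $\varepsilon_{ij}$ is a unit and $z_i-z_j\in\fm'$. So $z\in1+\fm R$ by Lemma \ref{interpolation}.

For every character $\chi$ of $\bD/\bT$ we have $\chi(x)^N=\chi(y)$. Thus $\chi(xz^{-1})^N=\chi(w)\in1+\eta^qO'$, and \eqref{power} gives $\chi(xz^{-1})\in1+\eta O'$. The smooth map $\bD\to\bD/\bT$ has a $k$-analytic section near $1$ that sends $1$ to $1$, and this section is Lipschitz near $1$. So $xz^{-1}=sw'$ with $s\in\bT(K)$ and $w'\in1+\eta E_O\subset1+\fm R$. Therefore $s\in R$ and $\bar x=\bar s\in H$. This element is unipotent because $x\in1+I$.

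\textbf{The group $\Gamma$ has a model over $O_0$.} Let $\bD_0$ be the $K_0$-group of units of the $K_0$-algebra $E_K$. The ideal $I$ of $R$ is a finite free $O_0$-module. Consider the open subscheme of the affine space $I$ on which multiplication by $1+a$ is invertible on $R$, with the law $(a,b)\mapsto a+b+ab$. This is a model of $\bD_0$ whose group of $O_0$-points is $1+I$.

We apply Corollary \ref{congruence} over $O_0$. For (a), we use the algebra $O'$ and the ideal $\delta O'$ of Lemma \ref{projection}(2). For (b), we use the algebra $B$ and the nilpotent ideal $\xi B$. We obtain a model $\cG$ of $\bD_0$ with $\cG(O_0)$ of finite index in $\Gamma$.

\textbf{Conclusion.} The entries of $gxg^{-1}$ lie in $O=O_0\otimes_{k_0}k$ for all $x\in\cG(O_0)$. By \eqref{pointwise}, they belong to $O_0[\cG]\otimes_{k_0}k$. Let $\bN_0$ be the special fibre of $\cG$. Reduction gives a $k$-homomorphism $\bN_0\otimes_{k_0}k\to\GL(n)$. By (U1), it maps $\bN_0(k_0)$ onto a subgroup $H_1$ of finite index in $H_u$.

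Let $\bN_1$ be the $k$-group obtained from $\bN_0$ through the field isomorphism $k_0\to k$, $c\mapsto c^{1/q}$. Raising coordinates to the $q$-th power is a $k$-homomorphism $\bN_1\to\bN_0\otimes_{k_0}k$ that maps $\bN_1(k)$ onto $\bN_0(k_0)$. The composite $\bN_1\to\GL(n)$ maps $\bN_1(k)$ onto $H_1$. As $\bN_1$ is smooth and connected, its image lies in the Zariski closure of $H$, a commutative subgroup of $\bG$.

The abelian group $H_u$ has finite exponent, so $H_u=H_1F$ for a finite subgroup $F$. The Zariski closure $\mathbf Z$ of $H_s$ is smooth, and $\mathbf Z(k)=H_s$ by Proposition \ref{descent}. Take $\bN=\mathbf Z\times\bN_1\times F$, and let $\varphi$ be the product of the three homomorphisms.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{Explicit examples of limits of a split Cartan subgroup}\label{examples}

In this section $\bT$ is split, and $k$ has any characteristic.

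\subsection{Limits attached to root subsystems}

For $\Psi\subset\Phi$ put $Z_\Psi=\bigcap_{\alpha\in\Psi}\ker(\alpha|_C)$. Choose a basis $\chi_1,\dots,\chi_r$ of $X^*(\bT)$ and positive integers $d_i$ such that $d_1\chi_1,\dots,d_l\chi_l$ is a basis of $\ZZ\Psi$. In characteristic $p$, let $q_i$ be the largest power of $p$ dividing $d_i$. In characteristic zero put $q_i=1$ and $k^{[1]}=k$.

\begin{proposition}\label{explicit}
There is a $k$-subgroup $\mathbf V\cong\mathbb G_a^l$ of $\bG$ such that, in suitable coordinates on $\mathbf V$,
$$H_\Psi=Z_\Psi\times\big(k^{[q_1]}\times\dots\times k^{[q_l]}\big)\le C\ltimes\mathbf V(k)$$
is a Cartan limit.
\end{proposition}

\begin{proof}
Replace $\Psi$ by the root system $\Phi\cap\ZZ\Psi$. Its Dynkin diagram is a forest, so we can attach signs to its simple roots with adjacent roots getting opposite signs. Let $\beta_1,\dots,\beta_l$ be the signed simple roots. They form a basis of $\ZZ\Psi$. Being linearly independent, they lie in a positive system of $\Phi$. No positive integer combination of two distinct $\beta_i$ is a root, since in terms of the simple roots of $\Psi$ it has either mixed signs or disconnected support. So their root groups commute, and their product $\mathbf V$ has a parametrisation $v:\mathbb G_a^l\to\mathbf V$.

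Put $\beta=(\beta_1,\dots,\beta_l):\bT\to\mathbb G_m^l$. Choose $c_m\in\bigcap_ik^{[q_i]}$ with $|c_m|\to\infty$, and let $u_m=v(c_m,\dots,c_m)$. For $a\in C$,
$$u_m^{-1}au_m=v\big(c_m(\beta(a)-1)\big)\,a .$$
There is an automorphism $\gamma$ of $\mathbb G_m^l$ with $\gamma\beta(a)=(\chi_i(a)^{d_i})_i$. Its differential $d\gamma$ at $1$ is a linear automorphism of $k^l$, which we use as the change of coordinates on $\mathbf V$.

Suppose $u_m^{-1}a_mu_m\to v(y)a$ along a subsequence. Then $a_m\to a$ and $\beta(a_m)\to1$, so $a\in Z_\Psi$. The $i$-th coordinate of $d\gamma(y)$ is $\lim c_m(\chi_i(a_m)^{d_i}-1)$, which lies in the closed subfield $k^{[q_i]}$.

Conversely, let $a\in Z_\Psi$ and $d\gamma(y)\in\prod k^{[q_i]}$. An element of $k^{[q_i]}$ close to $1$ has a $d_i$-th root in $k$ close to $1$. So there are $a_m\to1$ in $C$ with $\gamma\beta(a_m)=1+c_m^{-1}d\gamma(y)$ for large $m$. Then $u_m^{-1}a_mau_m\to v(y)a$. Hence $u_m^{-1}Cu_m\to H_\Psi$.
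\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) By Proposition \ref{descent}, $H_s$ is conjugate to $Z_\Psi$, where $\Psi$ is the root system of a conjugate of $Z_{\bG}(H_s)^0$ containing $\bT$. By Proposition \ref{explicit}, every $Z_\Psi$ occurs.

(2) If $(*)$ holds, apply Proposition \ref{smooth}. If it fails, then some $q_i>1$ for some $\Psi$. So $H_\Psi\cap\mathbf V(k)$ is a proper Zariski dense subgroup of $\mathbf V(k)$, and $H_\Psi$ is not the set of $k$-points of a closed subvariety.

(3) and (4). Suppose $\bG$ is of type $A$. The homeomorphism in (4) is given by Corollary \ref{typeA}. For (3), let $H$ have no hyperbolic elements and put $\bL=Z_{\bG}(H_s)^0$. As $\bL$ is split, Corollary \ref{flats} shows that $Z(\bL)$ is finite. So the roots of $\bL$ span $\QQ\Phi$, which in type $A$ forces $\bL=\bG$. Thus $H_s=Z(\bG)(k)$. Since $H$ lies in a Borel $k$-subgroup, $H_u$ is conjugate into $U$.

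Now suppose $\Phi$ has a component not of type $A$, with highest root $\tilde\alpha$. We have $\operatorname{char}k\ne2$: this is assumed in (3), and in (4) it holds because $2$ is a bad prime for that component. The extended Dynkin diagram shows that exactly one simple root $\alpha$ is not orthogonal to $\tilde\alpha$, and that $\langle\alpha,\tilde\alpha^\vee\rangle=1$. So $s=\tilde\alpha^\vee(-1)\in C$ is not central. The set $\Psi$ of roots trivial on $s$ contains $\tilde\alpha$ and all simple roots other than $\alpha$. It therefore spans $\QQ\Phi$, and $Z_\Psi/Z(\bG)(k)$ is finite.

If $\bG$ is semisimple, $H_\Psi$ thus has no hyperbolic elements. It contains $s$, whereas the semisimple elements of $U\cdot Z(\bG)(k)$ are central. This proves (3).

Under $(*)$, put $A=\Lie(H_\Psi)$. Then $A_s=\Lie Z(\bG)$, so $\bG$ is admissible for $A$. By Theorem \ref{fibres}, $Z(\bG)(k)\times N(A)$ is a second Cartan limit with Lie algebra $A$. Hence $\Lie$ is not injective.

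Finally, $\Lie$ is the only continuous equivariant map $\CG\to\Cg$. Such a map sends $C$ to an abelian subalgebra stable under $N_G(C)$. This subalgebra is the sum of a subspace of $\fc$ and of the root spaces for a symmetric set of roots. Opposite root spaces do not commute when $\operatorname{char}k\ne2$, so the subalgebra is $\fc$. The map therefore agrees with $\Lie$ on a dense set. This proves (4).
\end{proof}

\begin{example}
In $\Sp(4,\QQ_p)$, let $\Psi$ be the set of long roots. Then $H_\Psi=(\pm U_2)\times(\pm U_2)\le\SL(2,\QQ_p)^2$, where $U_2$ is the upper unitriangular group. Its index two subgroup $\pm(U_2\times U_2)$ is also a Cartan limit, with the same Lie algebra. So neither Theorem 1.1 nor Theorem 1.2 of \cite{CLV} carries over unchanged to $\Sp(4,\QQ_p)$.
\end{example}

\begin{example}
Let $\operatorname{char}k=2$ and $G=\SL(2,k)$. Proposition \ref{explicit} and conjugation by $\GL(2,k)$ show that
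$$\left\{\begin{pmatrix}1&cx^2\\0&1\end{pmatrix}:x\in k\right\}$$
is a Cartan limit for every $c\in k^*$. An element of $G$ conjugating one of these groups to another is upper triangular, so it preserves the square class of $c$. As $k^*$ has uncountably many square classes, there are uncountably many conjugacy classes of limits. In $\SL(2,\QQ_p)$ there are two \cite[Theorem 1.4]{CLV}.
\end{example}

\subsection{$\SL(4,k)$ in characteristic two}\label{sl4}

Let $\operatorname{char}k=2$, with uniformiser $t$. Put $b=1+t+t^2$, $b'=t+t^2$, and
$$\Omega=\{bu^2+u+w^4:u,w\in k\}.$$

\begin{lemma}\label{omega}
$\Omega$ is a proper open subgroup of $k$.
\end{lemma}

\begin{proof}
It is the image of an additive map, and it is open by Hensel's lemma. From $bu^2+w^4=((1+t)u+w^2)^2+tu^2$ we get
\begin{equation}\label{proper}
|bu^2+w^4|\ge|t||u|^2 .
\end{equation}
Suppose $t^{2-4j}\in\Omega$ for all $j\geq 1$. Rescaling gives $t^2=bu_j^2+t^{2j}u_j+w_j^4$. By \eqref{proper} the $u_j$ are bounded, hence so are the $w_j$. In the limit $t^2=bu^2+w^4$. As $b$ is not a square, $u=0$. But $t^2$ is not a fourth power.
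\end{proof}

\begin{proof}[Proof of Proposition \ref{main4}]
Let $E_{ij}$ denote the matrix units. We show that
$$H=\{\Id+xE_{21}+yE_{31}:x\in\Omega,\ y\in k\}$$
is a Cartan limit. In the product algebra $k\times k\times k\times k$, put $e=(1,0,0,0)$ and $v=(0,1,t,1+t)$. Then $1,e,v,v^2$ is a basis, $ev=0$, and $v^3=bv+b'(1+e)$. Let $\tau=t^m$ and
$$X=\tau^{16}e,\qquad Y=\tau^{11}v^2,\qquad Z=\tau^6v+\tau^{14}e .$$
The products are
\begin{gather*}
X^2=\tau^{16}X,\qquad XY=0,\qquad XZ=\tau^{14}X,\qquad Z^2=\tau^{12}X+\tau Y,\\
YZ=b'\tau^{17}+(b'\tau+b\tau^9)X+b\tau^{11}Z,\qquad Y^2=b'\tau^{14}X+b\tau^{11}Y+b'\tau^{16}Z .
\end{gather*}
So in the basis $1,X,Y,Z$, multiplication by $X$, $Y$ and $Z$ tends to $E_{21}$, $E_{31}$ and $E_{41}$ as $m\to\infty$. In this basis the elements of norm one form a subgroup $C_m\le\SL(4,k)$. It is conjugate to the diagonal subgroup under $\GL(4,k)$, hence also under $\SL(4,k)$.

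An accumulation point of elements of $C_m$ has the form $c\Id+xE_{21}+yE_{31}+zE_{41}$ with $c^4=1$, so $c=1$. We must therefore find the limits of triples $(x,y,z)$ for which the norm $\mathcal N$ of $1+xX+yY+zZ$ is a fourth power. The elementary symmetric functions of $1,t,1+t$ are $0,b,b'$. So, for bounded $x,y,z$ and with $z=\tau^2u$,
\begin{align*}
\mathcal N&=(1+\tau^{14}z+\tau^{16}x)\prod_{i=2}^4(1+\tau^6zv_i+\tau^{11}yv_i^2)\\
&=1+\tau^{12}bz^2+\tau^{14}z+\tau^{16}x+o(\tau^{16})\\
&=1+\tau^{16}\big(bu^2+u+x+o(1)\big).
\end{align*}
If $\mathcal N$ is a fourth power, then $x=bu^2+u+w^4+o(1)$ for some $w$. By \eqref{proper}, $u$ stays bounded, so $z\to0$. Every accumulation point of $x$ lies in the closed group $\Omega$. Thus all accumulation points of elements of $C_m$ lie in $H$.

Conversely, fix $u,w,y\in k$ and put $z=\tau^2u$. The norm $\mathcal N$ is an affine function of $x$ with slope $\tau^{16}(1+o(1))$. So the equation $\mathcal N=(1+\tau^4w)^4$ has a solution $x_m$, and $x_m\to bu^2+u+w^4$. The elements $(1+\tau^4w)^{-1}(1+x_mX+yY+zZ)\in C_m$ converge to $\Id+(bu^2+u+w^4)E_{21}+yE_{31}$. Hence $C_m\to H$, and Lemma \ref{omega} finishes the proof.
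\end{proof}

\begin{remark}
The Zariski closure of this limit has dimension $2$, while the diagonal subgroup has dimension $3$. Being open in $k^2$, the limit stays Zariski dense when $k^2$ is viewed as an affine space over any closed subfield of finite index in $k$. So it is not algebraic over any such subfield. It is the image of $\mathbb G_a^3(k)$ under $(u,w,y)\mapsto(bu^2+u+w^4,y)$, as Theorem \ref{image} predicts.
\end{remark}

\begin{thebibliography}{SGA3}

\bibitem[And]{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000).

\bibitem[BR]{BR} P. Bardsley and R.~W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. 12 (1971).

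\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CLV]{CLV} C. Ciobotaru, A. Leitner and A. Valette, \emph{Chabauty limits of subgroups of $\SL(n,\QQ_p)$}, arXiv:1711.04864. We use the numbering of this version. The part on Cartan subgroups appeared as \emph{Chabauty limits of diagonal Cartan subgroups of $\SL(n,\QQ_p)$} in J. Algebra.

\bibitem[CDW]{CDW} D. Cooper, J. Danciger and A. Wienhard, \emph{Limits of geometries}, arXiv:1408.4109.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Hae]{Htt} T. Haettel, \emph{Compactification de Chabauty de l'espace des sous-groupes de Cartan de $\SL_n(\RR)$}, arXiv:1201.4274.

\bibitem[Her]{Her} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. 365 (2013).

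\bibitem[IM]{IM} A. Iliev and L. Manivel, \emph{Varieties of reductions for $\mathfrak{gl}_n$}, arXiv:math/0501329.

\bibitem[Kat]{Katz} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

\bibitem[LB]{LB} M. Le Barbier Gr\"unewald, \emph{The variety of reductions for a reductive symmetric pair}, arXiv:1005.0746.

\bibitem[Lei1]{Lei1} A. Leitner, \emph{Conjugacy limits of the Cartan subgroup in $\SL(3,\RR)$}, arXiv:1406.4534.

\bibitem[Lei2]{Lei2} A. Leitner, \emph{Limits under conjugacy of the diagonal subgroup in $\SL_n(\RR)$}, Proc. Amer. Math. Soc. 144 (2016), 3243--3254.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[SS]{SS} T.~A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970.

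\bibitem[Tit]{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
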